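\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\ii{\mathrm{i}}
\newcommand\pr{\mathsf{p}}
\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\eps{\varepsilon}
\newcommand\heat{(\partial_t-\Delta)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lagrangian flows and the almost isoclinic bound]{Mean Curvature Flows of Lagrangians up to and beyond the Almost Isoclinic Bound}
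\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact almost isoclinic Lagrangian, in a flat K\"ahler manifold with a Lagrangian splitting or in the complex quadric, flows by mean curvature to a totally geodesic one. This extends the two-convex theorem of Tsai, Tsui and Wang to non-graphical data and to a curved ambient space, and the angle bound is sharp. For complete Lagrangians of bounded geometry in $\C^n$, we remove the asymptotic hypotheses and the odd-dimensional pinching from the long-time existence theorems of Lee and Wang. The main new ingredient is the chord-arc estimate \eqref{chord}. For graphs we cross the barrier $1+\lambda_i\lambda_j=0$ by a definite amount, and we show by singular examples that this amount must tend to zero as the dimension grows.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete K\"ahler manifold of complex dimension $n\geq2$, with complex structure $J$. We consider two kinds of ambient spaces, distinguished by a constant $c$. Each carries a complex bilinear form $Q$.
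\begin{enumerate}
\item ($c=0$) $M$ is flat, and there is a parallel orthogonal projection $\pi_1$ of $TM$ onto a Lagrangian subbundle. Here $Q$ is the complex bilinear extension of the metric of $\pi_1(TM)$. This is the setting of \cite{TTW24}. The universal cover is $\C^n$, with $\pi_1(TM)=\R^n$ and $Q=\sum dz_j^2$.
\item ($c=1$) $M$ is the quadric $\cQ^n=\{[w]\in\C\mathbb{P}^{n+1}:\sum w_j^2=0\}$, where $\C\mathbb{P}^{n+1}$ has holomorphic sectional curvature $4$. A unit representative $w$ identifies $T_{[w]}M$ with $\{w,\bar w\}^\perp\subset\C^{n+2}$, and $Q(X,Y)=\sum X_jY_j$. This defines $Q$ up to a complex factor of modulus one.
\end{enumerate}
In both cases the complex line spanned by $Q$ is parallel; see \cite{Smy67} for the quadric.

In an orthonormal basis of a Lagrangian subspace $P\subset T_pM$, the matrix of $Q$ is symmetric and unitary. Its real and imaginary parts therefore commute, and the basis can be chosen so that
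\begin{equation}\label{frame}
Q(e_i,e_j)=e^{2\ii\theta_i}\delta_{ij}.
\end{equation}
The differences $\theta_{ij}=\theta_i-\theta_j$ are well defined modulo $\pi$. When $c=0$ and $\pi_1$ is injective on $P$, we call $P$ \emph{graphical}. It is then the graph of a symmetric matrix with eigenvalues $\lambda_i=\tan\theta_i$.

All submanifolds in this paper are connected and immersed, and $A$ denotes the second fundamental form. A submanifold has \emph{bounded geometry} if it is complete and every $|\nabla^kA|$, $k\geq0$, is bounded.

\subsection{Almost Isoclinic Lagrangians}

Tsai, Tsui and Wang \cite{TTW24} proved long-time existence and convergence of the mean curvature flow for compact graphical Lagrangians in flat $M$ which are \emph{two-convex}:
\begin{equation}\label{twoconvex}
\lambda_i+\lambda_j>0\quad\text{and}\quad 1+\lambda_i\lambda_j>0\qquad\text{for }i\neq j.
\end{equation}
The convex case goes back to \cite{SW02}, and entire graphs are treated in \cite{CCH12,CCY13,TTW25}. Lee and Wang \cite{LW26a} gave the second inequality a meaning for planes that are not graphical. We recall their definition, leaving out orientations.

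\begin{defn}
A Lagrangian subspace is \emph{almost isoclinic} if the angles in \eqref{frame} can be chosen with $|\theta_{ij}|<\pi/2$ for all $i,j$. With this choice, put
\begin{equation}\label{Lambda}
\Lambda=\prod_{i<j}\cos\theta_{ij}\in(0,1].
\end{equation}
A Lagrangian submanifold is almost isoclinic if all its tangent spaces are.
\end{defn}

Our first result is that this condition alone is sufficient, in either ambient space. A \emph{real sphere} in $\cQ^n$ is a totally geodesic Lagrangian of the form $S_\nu=\{[x+\ii\nu]:x\in S^{n+1},\ x\perp\nu\}$, where $\nu\in S^{n+1}$.

\begin{thm}\label{main1}
Let $L$ be a compact almost isoclinic Lagrangian in $M$. Its mean curvature flow is defined for all $t\geq0$, stays almost isoclinic, and converges smoothly to a totally geodesic Lagrangian.
\begin{enumerate}
\item If $c=0$ and $L$ is graphical with $1+\lambda_i\lambda_j>0$, these properties persist.
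\item If $c=1$, the convergence is exponential and the limit is a diffeomorphism of $L$ onto a real sphere.
\end{enumerate}
\end{thm}

For $n=2$ this is the theory of area-preserving maps between surfaces \cite{W01,Sm02}; note that $\cQ^2=S^2\times S^2$. In higher dimensions, the closest result in a curved space that we know is \cite{MW11}, on graphs of pinched symplectomorphisms of $\C\mathbb{P}^m$.

An oriented hypersurface $x$ of $S^{n+1}$ with unit normal $\nu$ has a Lagrangian Gauss map $[x+\ii\nu]$ into $\cQ^n$ \cite{P97}. The derivative of $x+\ii\nu$ multiplies a principal direction by $1-\ii\kappa_j$, so $\theta_j=-\arctan\kappa_j$. Since the sectional curvatures of the principal planes are $1+\kappa_i\kappa_j$, we obtain the following.

\begin{cor}
The Gauss map of a closed oriented hypersurface of $S^{n+1}$ with positive sectional curvature flows by mean curvature to a real sphere.
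\end{cor}

The link between positive curvature and the flow of the Gauss map was observed for surfaces by Andrews \cite{A02}. He also mentions deformations of positively curved hypersurfaces in higher dimensions.

\begin{rmk}
Theorem \ref{main1} fails in every dimension if $|\theta_{ij}|=\pi/2$ is allowed. The compact Lagrangian $\{e^{\ii s}x:s\in\R,\ x\in S^{n-1}\}\subset\C^n$ has angles $s+\pi/2,s,\dots,s$ and shrinks to a point, as does its projection to any flat $M$. In $\cQ^n$, the Gauss map of a product $S^k\times S^{n-k}\subset S^{n+1}$ has $|\theta_{ij}|\in\{0,\pi/2\}$ and is minimal \cite{P97}.
\end{rmk}

The proof does not need compactness.

\begin{thm}\label{main2}
Let $L$ be an almost isoclinic Lagrangian of bounded geometry in $\C^n$, with $\Lambda\geq\delta>0$. Then $L$ is properly embedded and diffeomorphic to $\R^n$. Its mean curvature flow is defined for all $t\geq0$, stays almost isoclinic with $\Lambda\geq\delta$, and satisfies
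\[
|A|^2\leq C(n,\delta)/t .
\]
\end{thm}

Lee and Wang \cite{LW26b} proved long-time existence when $L$ is asymptotic to a special Lagrangian cone and one of the following holds: $n$ is even; $L$ is $SO(n)$-symmetric; or $L$ is zero-Maslov with $\Lambda\geq1/2$. Theorem \ref{main2} needs none of these hypotheses, and Remark \ref{planar} recovers their convergence statement. Two of our tools come from their work. One is the differential inequality for $\log\Lambda$ when $c=0$. The other is the observation that, for even $n$, $L$ is a graph over a complex subspace.

The argument has three steps.
\begin{enumerate}
\item We compute the evolution of $\log\Lambda$ in $M$, and find that the curvature of the quadric contributes with a favorable sign.
\item We show that intrinsic and extrinsic distances are comparable on a complete Lagrangian in $\C^n$ with $\Lambda\geq\delta$. For odd $n$ we use all the maximal $Q$-null subspaces at once, together with the fact that $SO(n)\to S^{n-1}$ is not null-homotopic.
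\item We deduce that an ancient solution has Euclidean volume growth and Gaussian density one at $t=-\infty$, and so is a plane. This Liouville theorem takes the place of the Krylov--Safonov argument of \cite{NY11,TTW24}, which requires a potential function.
\end{enumerate}

\subsection{Graphs beyond the Almost Isoclinic Bound}

Long-time existence for almost isoclinic entire graphs with bounded Hessian is also proved in \cite{LW26b}. For graphs, that condition can be relaxed.

\begin{thm}\label{main3}
For every $n\geq2$ and $K>0$ there is $\eta=\eta(n,K)>0$ with the following property. Let $M$ be flat, and let $L$ be a graphical Lagrangian of bounded geometry such that, for all $i,j$,
\begin{equation}\label{beyond}
\lambda_i\geq-K\quad\text{and}\quad 1+\lambda_i\lambda_j\geq-\eta\sqrt{(1+\lambda_i^2)(1+\lambda_j^2)} .
\end{equation}
Then the mean curvature flow of $L$ is defined for all $t\geq0$, and $|A|^2\leq C(n,K)/t$. If also $\lambda_i\leq K$, it stays graphical. If $L$ is compact, it converges smoothly to a flat Lagrangian.
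\end{thm}

Two-convexity implies $\lambda_i>-1$. Thus the case $K=1$ already relaxes both inequalities in \eqref{twoconvex}, by an amount that depends only on $n$. The model for this statement is the theorem of Chau, Chen and Yuan \cite{CCY13}, who passed from $|\lambda_i|\leq1$ to $|\lambda_i|\leq1+\eta(n)$. For flows of bounded geometry, neither their constant nor ours can be independent of the dimension.

\begin{thm}\label{main4}
Let $0<a<\pi/12$ and $na^3\geq\pi$. There is a smooth radial function $u_0$ on $\R^n$, with $Du_0(x)=x$ outside a ball, whose Hessian satisfies
\[
-1<\lambda_i\leq\tan(\tfrac\pi4+3a),\qquad \lambda_i+\lambda_j>0,\qquad |\arctan\lambda_i-\arctan\lambda_j|\leq\tfrac\pi2+2a
\]
for $i\neq j$, and such that $\sup|A|$ blows up in finite time along the mean curvature flow of the graph of $Du_0$.
\end{thm}

In particular $\eta(n,1)\leq2(\pi/n)^{1/3}$ for large $n$, and for entire graphs the first inequality of \eqref{twoconvex} does not suffice by itself. Our $\eta$ is not explicit, and we do not know whether it can be taken independent of $K$. We make no claim about singular examples on tori.

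Section \ref{sec_evol} contains the evolution equations. The chord-arc estimate and the Liouville theorem are proved in Section \ref{sec_liou}, and the four theorems in Section \ref{sec_proof}.

\section{Evolution Equations}\label{sec_evol}

The initial Lagrangian will always have bounded geometry, and will be compact when $c=1$. We use the following standard facts; see \cite{Sm12,CY07,CH10}.
\begin{itemize}
\item There is a unique maximal flow $F:L\times[0,T)\to M$ whose geometry is uniformly bounded on compact time intervals. It is Lagrangian, since $M$ is K\"ahler--Einstein, and the maximum principle holds on it for bounded functions. If $T<\infty$, then $|A|$ is unbounded.
\item A bound for $|A|$ on a time interval gives bounds for all derivatives of $A$ away from its initial time. Pointed flows with a common bound for $|A|$ subconverge smoothly to a flow of complete connected immersions.
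\end{itemize}

Let $h_{ijk}=\langle\bar\nabla_{e_i}e_j,Je_k\rangle$, which is fully symmetric, and let $H_j=\sum_kh_{kkj}$. We write $h_k$ for the matrix $(h_{kij})$, and $Q$ also for the matrix $(Q(e_i,e_j))$. When $c=1$ we regard $Q$ as a parallel tensor on $M$ with values in a Hermitian line bundle. The normal parts of $\bar\nabla_{e_k}e_i$ and $\bar\nabla_te_i$ are $\sum_jh_{kij}Je_j$ and $\sum_j(\nabla_iH_j)Je_j$. Hence
\begin{align}
\nabla_kQ&=\ii(h_kQ+Qh_k),\label{gradQ}\\
(\nabla_t-\Delta)Q&=\ii(NQ+QN^T)+\sum_k(h_k^2Q+2h_kQh_k+Qh_k^2),\label{heatQ}
\end{align}
where $N_{ij}=\nabla_iH_j-\sum_k\nabla_kh_{kij}$.

For $X,Y,Z$ in a Lagrangian subspace, the curvature of $M$ is \cite{Smy67}
\[
\bar R(X,Y)Z=c\left[\langle Y,Z\rangle X-\langle X,Z\rangle Y+Q(Y,Z)\bar X-Q(X,Z)\bar Y\right].
\]
Here the conjugation is taken in a unitary frame in which $Q=\sum dz_j^2$, so that $\bar e_i=\sum_j\bar Q_{ij}e_j$. The Codazzi equation and $Q\bar Q=I$ give
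\[
N_{ij}=-\sum_k\langle\bar R(e_k,e_i)e_k,Je_j\rangle
=-c\sum_k\operatorname{Im}\big(Q_{ik}\bar Q_{kj}-Q_{kk}\bar Q_{ij}\big)
=c\operatorname{Im}\big((\tr Q)\,\bar Q_{ij}\big).
\]
In the frame \eqref{frame}, this reads
\begin{equation}\label{N}
N_{ij}=-c\,\delta_{ij}\sum_k\sin2\theta_{ik}.
\end{equation}

\subsection{The Logarithm of $\Lambda$}

Put $\Phi=-\log\Lambda\geq0$. In terms of the eigenvalues $\mu_i$ of $Q$ we have $\Lambda=\prod_{i<j}|\mu_i+\mu_j|/2$. So $\Phi$ is a smooth function of the matrix $Q$ on the almost isoclinic region, and depends neither on the frame nor on the phase of $Q$.

For a real symmetric matrix $B$, consider the curve $Q_B(s)=e^{\ii sB}Qe^{\ii sB}$. Its first two derivatives at $s=0$ are $\ii(BQ+QB)$ and $-(B^2Q+2BQB+QB^2)$. By \eqref{gradQ}, \eqref{heatQ} and the chain rule,
\begin{equation}\label{chain}
\heat\Phi=\frac{d}{ds}\Big|_{0}\Phi(Q_N(s))-\sum_k\frac{d^2}{ds^2}\Big|_{0}\Phi(Q_{h_k}(s)).
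\end{equation}

The matrix $Q_B(s)$ is conjugate to $Qe^{2\ii sB}$. When the $\mu_i$ are distinct, second order perturbation theory and the identity $(\mu_i+\mu_j)/(\mu_i-\mu_j)=-\ii\cot\theta_{ij}$ give its angles as
\[
\theta_i(s)=\theta_i+sB_{ii}+s^2\sum_{j\neq i}B_{ij}^2\cot\theta_{ij}+O(s^3).
\]
The derivatives $\Phi_i=\partial\Phi/\partial\theta_i=\sum_l\tan\theta_{il}$ satisfy
\[
\Phi_i-\Phi_j=w_{ij}\tan\theta_{ij},\qquad
w_{ij}=\sum_l\frac{\cos\theta_{ij}}{\cos\theta_{il}\cos\theta_{jl}}\geq2,
\]
where the lower bound comes from the terms $l=i,j$. Therefore
\[
\frac{d^2}{ds^2}\Big|_{0}\Phi(Q_B(s))=\sum_{i<j}\left[\frac{(B_{ii}-B_{jj})^2}{\cos^2\theta_{ij}}+2w_{ij}B_{ij}^2\right],
\]
and by continuity this holds for repeated eigenvalues too. By \eqref{N}, the first term in \eqref{chain} is $-c\sum_{i<j}(\Phi_i-\Phi_j)\sin2\theta_{ij}$. Altogether,
\begin{equation}\label{exact}
\heat\Phi=-\sum_k\sum_{i<j}\left[\frac{(h_{kii}-h_{kjj})^2}{\cos^2\theta_{ij}}+2w_{ij}h_{kij}^2\right]-2c\sum_{i<j}w_{ij}\sin^2\theta_{ij}.
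\end{equation}
This yields the next proposition. The case $c=0$, including the constant $2/3$, is due to Lee and Wang \cite{LW26a,LW26b}.

\begin{prop}\label{prop_Phi}
An almost isoclinic Lagrangian mean curvature flow in $M$ satisfies
\begin{equation}\label{heatPhi}
\heat\Phi\leq-\tfrac23|A|^2-8c\,\Lambda^2\,\Phi .
\end{equation}
\end{prop}

\begin{proof}
The double sum in \eqref{exact} is at least
\[
\sum_{j\neq k}\left[(h_{kkk}-h_{kjj})^2+4h_{kjj}^2\right]+12\sum_{i<j<k}h_{ijk}^2 .
\]
We have $(x-y)^2+4y^2=\frac23(x^2+3y^2)+\frac13(x-3y)^2$ and
\begin{equation}\label{normA}
|A|^2=\sum_kh_{kkk}^2+3\sum_{j\neq k}h_{kjj}^2+6\sum_{i<j<k}h_{ijk}^2,
\end{equation}
so the double sum is at least $\frac23|A|^2$. For the last term of \eqref{exact}, use $w_{ij}\geq2$ and $-2\log\cos\theta_{ij}\leq\tan^2\theta_{ij}\leq\Lambda^{-2}\sin^2\theta_{ij}$.
\end{proof}

\subsection{The Slope of a Graph}

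Let $c=0$, and for a graphical plane put $\Psi=\frac12\sum_i\log(1+\lambda_i^2)$. According to \cite[Proposition 2.2]{TTW24}, a graphical flow satisfies
\begin{align*}
-\heat\Psi&=\sum_i(1+\lambda_i^2)h_{iii}^2+\sum_{i\neq j}(3+\lambda_i^2+2\lambda_i\lambda_j)h_{iij}^2\\
&\quad+\sum_{i<j<k}(6+2\lambda_i\lambda_j+2\lambda_j\lambda_k+2\lambda_k\lambda_i)h_{ijk}^2 .
\end{align*}
At most two of the three products in the last bracket are negative. Comparing with \eqref{normA}, we obtain
\begin{equation}\label{heatPsi}
\heat\Psi\leq-\tfrac16|A|^2\qquad\text{wherever all }\lambda_i\lambda_j\geq-\tfrac54 .
\end{equation}

We shall work with two compact sets of Lagrangian planes:
\begin{align*}
\cA_\delta&=\{\text{almost isoclinic planes with }\Lambda\geq\delta\},\\
\cG_D&=\{\text{graphical planes with }\Psi\leq D\text{ and all }\lambda_i\lambda_j\geq-5/4\}.
\end{align*}
The letter $\cK$ stands for either of them. Put $f=1+\Phi$ on $\cA_\delta$ and $f=1+\Psi$ on $\cG_D$. A flow with tangent planes in $\cK$ then satisfies
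\begin{equation}\label{heatf}
1\leq f\leq C(\cK),\qquad\heat f\leq-\tfrac16|A|^2 .
\end{equation}

\section{A Liouville Theorem for Ancient Flows}\label{sec_liou}

In this section $M=\C^n$. We prove the following theorem, in which nothing is assumed about volume growth, embeddedness or the Lagrangian angle.

\begin{thm}\label{liouville}
Let $L_t$, $t\in(-\infty,0]$, be a mean curvature flow of complete Lagrangians in $\C^n$, with $|A|$ uniformly bounded and all tangent planes in $\cK$. Then $L_t$ is a static plane.
\end{thm}

\subsection{Projections to Null Subspaces}

Fix $\delta\in(0,1]$ and put $\kappa=3/\delta$. Let $P\in\cA_\delta$, and let $\theta_+$ and $\theta_-$ be its largest and smallest angles. For $Y\in P$,
\[
|Q(Y,Y)|\geq\sum_jY_j^2\cos(2\theta_j-\theta_+-\theta_-)\geq\cos(\theta_+-\theta_-)|Y|^2\geq\delta|Y|^2 .
\]
Suppose that $Q(v,v)=0$, and write $v=X+JY$ with $X,Y\in P$. Then $Q(Y,Y)=Q(X,X)+2\ii Q(X,Y)$, so $\delta|Y|^2\leq|X|^2+2|X||Y|$. It follows that
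\begin{equation}\label{null}
\delta|v|^2\leq2|X|(|X|+|Y|)\leq3|X||v|,\qquad\text{that is,}\qquad|X|\geq|v|/\kappa .
\end{equation}

Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\R^n$. For $g\in SO(n)$ put
\[
V_g=g\cdot\operatorname{span}_\C\{\epsilon_{2j-1}+\ii\epsilon_{2j}:1\leq j\leq n/2\},
\]
and let $\pr_g:\C^n\to V_g$ be the orthogonal projection. The form $Q$ vanishes on $V_g$. The real dimension of $V_g$ is $n$ for even $n$, and $n-1$ for odd $n$. By \eqref{null}, the adjoint of $\pr_g|_P$ is bounded below by $1/\kappa$. Hence $\pr_g|_P$ is onto, and
\begin{equation}\label{horiz}
|X|\leq\kappa|\pr_gX|\qquad\text{for all }X\in P\text{ orthogonal to }\ker(\pr_g|_P).
\end{equation}
We call such vectors \emph{horizontal}.

Now let $F:L\to\C^n$ be a complete immersion with tangent planes in $\cA_\delta$. Then $\pr_gF$ is a submersion. By \eqref{horiz} and completeness, every segment in $V_g$ has a horizontal lift from each point over its origin. Let $Z_{g,w}$ be the fiber over $w\in V_g$. Let $r_{g,w}(x)\in Z_{g,w}$ be the endpoint of the lift, starting at $x\in L$, of the segment from $\pr_gF(x)$ to $w$. This lift depends smoothly on $(g,w,x)$, and
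\begin{equation}\label{lift}
\text{its length is at most }\kappa|\pr_gF(x)-w| .
\end{equation}
The map $r_{g,w}$ is a retraction of $L$ onto $Z_{g,w}$, and
\begin{equation}\label{product}
(\pr_gF,\,r_{g,w}):L\longrightarrow V_g\times Z_{g,w}
\end{equation}
is a diffeomorphism, whose inverse is given by lifting the reversed segment.

\subsection{The Chord-Arc Estimate}

\begin{prop}\label{prop_chord}
Let $F:L\to\C^n$ be a complete immersion with tangent planes in $\cA_\delta$. Then its intrinsic distance satisfies
\begin{equation}\label{chord}
d(p,q)\leq\kappa\,|F(p)-F(q)|\qquad\text{for all }p,q\in L.
\end{equation}
Moreover, $F$ is a proper embedding and $L$ is diffeomorphic to $\R^n$.
\end{prop}

\begin{proof}
The estimate implies that $F$ is injective and proper. We may assume that $L$ is simply connected, because the estimate for the universal cover forces the covering to be trivial.

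If $n$ is even, \eqref{product} shows that every fiber is a single point. So $L\cong\R^n$, and \eqref{chord} follows from \eqref{lift}.

Let $n$ be odd. By \eqref{product} every fiber is diffeomorphic to $\R$, and again $L\cong\R^n$. An orientation of $L$ and the complex orientation of $V_g$ determine a unit vector field $X_g$ tangent to the fibers of $\pr_gF$. It depends smoothly on $g$. Denote its flow by $\phi_g^s$, and fix $p\in L$.

\emph{Claim: the map $g\mapsto X_g(p)$ from $SO(n)$ to the unit sphere of $T_pL$ is not null-homotopic.}

The frame \eqref{frame} of $T_pL$ has the form $e_j=e^{\ii\theta_j}a_j$, where $\{a_j\}$ is an orthonormal basis of $\R^n$ and $|\theta_{ij}|<\pi/2$. The planes spanned by $\{e^{\ii\tau\theta_j}a_j\}$, $0\leq\tau\leq1$, all lie in $\cA_\delta$, so the map is defined for each of them and varies continuously with $\tau$. At $\tau=0$ the kernel of $\pr_g|_{\R^n}$ is spanned by $g\epsilon_n$. Up to sign, the map is then the bundle projection $SO(n)\to S^{n-1}$. A null-homotopy of this projection would lift to a homotopy from the identity of $SO(n)$ to a map into one fiber. This is impossible, since the identity of a closed manifold has degree one modulo $2$. The claim follows.

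Suppose now that $d(p,q)>\kappa|F(p)-F(q)|$ for some $q$. Define
\[
\beta:SO(n)\to L,\qquad\beta(g)=r_{g,\pr_gF(p)}(q).
\]
By \eqref{lift}, the lifted segments from $q$ to $\beta(g)$ are too short to meet $p$. So $\beta$ takes values in $L\setminus\{p\}$ and is null-homotopic there.

On the other hand, $\beta(g)$ lies on the fiber through $p$, which is a line. Thus $\beta(g)=\phi_g^{s(g)}(p)$ for a unique $s(g)\neq0$. The map $(g,s)\mapsto(g,\phi_g^s(p))$ is a bijective local diffeomorphism from $SO(n)\times\R$ to the manifold $\{(g,x):\pr_gF(x)=\pr_gF(p)\}$. Hence $s(g)$ is continuous, and has constant sign because $SO(n)$ is connected. Sliding along the fibers, we deform $\beta$ within $L\setminus\{p\}$ to $g\mapsto\phi_g^{\pm\eps}(p)$. In normal coordinates at $p$, this map is $\pm\eps X_g(p)+O(\eps^2)$. Since $L\cong\R^n$, the inclusion of a small punctured ball in $L\setminus\{p\}$ is a homotopy equivalence. By the claim, $\beta$ is not null-homotopic in $L\setminus\{p\}$. This contradiction proves \eqref{chord}.
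\end{proof}

The next inequality will be used to count sheets. Let $\omega_k$ be the volume of the unit ball of $\R^k$.

\begin{lem}\label{lem_sheet}
There are an orthogonal projection $\pr$ of $\C^n$, of real rank $k\in\{n-1,n\}$, and a constant $C_0\geq1$, both depending only on $\cK$, with the following property. Let $L$ be complete with tangent planes in $\cK$. Then $L$ is embedded with $d(p,q)\leq C_0|p-q|$, the $k$-dimensional Jacobian $\cJ$ of $\pr|_L$ lies in $[C_0^{-1},1]$, and
\begin{equation}\label{sheet}
\int_{L\cap B_R(z)\cap\{|\pr(x-z)|<r\}}\cJ\ \leq\ \omega_kr^k(2R)^{n-k}+C_0R\int_{L\cap B_{C_0R}(z)}|A|
\end{equation}
for all $z\in\C^n$ and $r,R>0$.
\end{lem}

\begin{proof}
If $\cK=\cG_D$, take $\pr=\pi_1$. Lifting segments as above shows that $L$ is an entire graph of bounded slope, and \eqref{sheet} is the area formula. If $\cK=\cA_\delta$, take $\pr=\pr_g$ with $g$ the identity, and drop $g$ from the notation. By \eqref{horiz} and Proposition \ref{prop_chord}, only \eqref{sheet} for odd $n$ remains to be proved. We may assume $z=0$.

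Let $Z_w$ be a fiber that meets $B_R$. It is a properly embedded line. Let $x$ and $y$ be its first and last points in $\bar B_R$, and let $\gamma$ be the arc between them. By \eqref{chord}, $x$ and $y$ are joined in $L$ by a path of length at most $2\kappa R$. The image of this path under $r_w$ is a connected subset of $Z_w$ containing $x$ and $y$, and so it contains $\gamma$. Each point of the path is within $\kappa R$ of $x$ or $y$, and by \eqref{lift} $r_w$ moves it by at most $\kappa^2R$. Hence $\gamma\subset B_{3\kappa^2R}$.

Parametrize $\gamma$ by arc length. Then $\gamma''=\nabla_{\gamma'}\gamma'+A(\gamma',\gamma')$, where the first term is horizontal, and $\pr\gamma''=0$. By \eqref{horiz}, $|\gamma''|\leq2\kappa|A|$. Integration by parts gives
\[
\operatorname{length}(Z_w\cap B_R)\leq\int_\gamma|\gamma'|^2
=\langle\gamma,\gamma'\rangle\Big|_x^y-\int_\gamma\langle\gamma,\gamma''\rangle
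\leq2R+6\kappa^3R\int_{Z_w\cap B_{3\kappa^2R}}|A| .
\]
Integrate over $|w|<r$ and apply the coarea formula.
\end{proof}

\subsection{Proof of Theorem \ref{liouville}}

All derivatives of $A$ are bounded, and hence so are those of the function $f$ in \eqref{heatf}. By Lemma \ref{lem_sheet}, $L_t\cap B_1(z)$ lies in an intrinsic ball of radius $2C_0$. Its volume is therefore bounded independently of $z$ and $t$, by the Gauss equation and volume comparison. So $L_t$ has polynomial volume growth, uniformly in $t$, which justifies the integrations by parts below. This preliminary bound depends on $\sup|A|$. The constants $C$ below depend only on $\cK$.

\emph{Step 1: Euclidean volume growth.} Taking $r=R=\eps\leq1/C_0$ in \eqref{sheet} gives
\[
\vol(L_t\cap B_\eps(z))\leq C\eps^n+C\eps\int_{L_t\cap B_{C_0\eps}(z)}|A| .
\]
Let $\chi(z)=\exp(-\sqrt{1+|z|^2})$, so that $|D\log\chi|\leq1$. Multiplying by $\eps^{-2n}\chi(z)$ and integrating over $z\in\C^n$, we get $\int_{L_t}\chi\leq C\eps^{-n}+C\eps\int_{L_t}|A|\chi$. By the Cauchy--Schwarz inequality,
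\begin{equation}\label{absorb}
\int_{L_t}\chi\leq C\eps^{-n}+C\eps^2\int_{L_t}|A|^2\chi .
\end{equation}
Since $\log\chi$ is concave,
\[
(\partial_t+\Delta)\chi=2\langle D\chi,H\rangle+\tr_{L_t}D^2\chi\leq(|H|^2+2)\chi .
\]
With \eqref{heatf}, the function $E(t)=\int_{L_t}f\chi$ therefore satisfies
\[
E'=\int_{L_t}\left[\chi\,\heat f+f\,(\partial_t+\Delta-|H|^2)\chi\right]\leq2E-\frac16\int_{L_t}|A|^2\chi .
\]
Choose $\eps=\eps(\cK)$ in \eqref{absorb} so that $3E\leq C+\frac16\int_{L_t}|A|^2\chi$. Then $E'\leq C-E$. As $E$ is bounded on $(-\infty,0]$, this forces $E\leq C$. The same argument applies to every translate and parabolic dilation of the flow. Hence
\begin{equation}\label{growth}
\vol(L_t\cap B_R(z))\leq CR^n\qquad\text{for all }z,\ R,\ t.
\end{equation}

\emph{Step 2: the blow-down is a superposition of planes.} Fix $x_0\in L_0$ and let $\rho=(-4\pi t)^{-n/2}\exp(|x-x_0|^2/4t)$. Following \cite{W02}, we insert $f$ in Huisken's monotonicity formula \cite{H90,EH89}:
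\[
\frac{d}{dt}\int_{L_t}f\rho\leq-\frac16\int_{L_t}|A|^2\rho .
\]
By \eqref{growth}, the right side is integrable over $(-\infty,0)$. So there are times $t_j\to-\infty$ with $|t_j|\int_{L_{t_j}}|A|^2\rho\to0$. The submanifolds $\Sigma_j=|t_j|^{-1/2}(L_{t_j}-x_0)$ satisfy \eqref{growth}, and
\begin{equation}\label{smallA}
\int_{\Sigma_j\cap B_R}|A|\to0\qquad\text{for every }R.
\end{equation}
A subsequence converges as varifolds to a Radon measure $W$ on $\C^n\times\cK$.

Let $\zeta(x,P)$ be a compactly supported $C^1$ function of a point and a plane, let $\xi\in\C^n$, and denote by $\xi_P$ the projection of $\xi$ to $P$. On $\Sigma_j$ the divergence of the tangent field $\zeta\,\xi_P$ is $\langle D_x\zeta,\xi_P\rangle+O(|A|)$. By the divergence theorem and \eqref{smallA}, $\int\langle D_x\zeta,\xi_P\rangle\,dW=0$. Thus $W$ is invariant under all the maps $(x,P)\mapsto(x+\xi_P,P)$. Their orbits are the affine planes with direction in $\cK$. By the uniqueness of translation invariant measures,
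\[
W=\int\cH^n|_\Pi\ d\sigma(\Pi)
\]
for a Radon measure $\sigma$ on the space of these affine planes.

\emph{Step 3: the total multiplicity is at most one.} Apply \eqref{sheet} to $\Sigma_j$ with $z=0$ and $r=1$. The domain of integration is open and $\cJ$ is a continuous function of the tangent plane, so \eqref{smallA} gives
\[
\int\left((2R)^{k-n}\int_{\Pi\cap B_R\cap\{|\pr x|<1\}}\cJ\,d\cH^n\right)d\sigma(\Pi)\leq\omega_k .
\]
On each $\Pi$ the projection $\pr$ has rank $k$, and its fibers are points or straight lines. By the coarea formula, the expression in parentheses tends to $\omega_k$ as $R\to\infty$. By Fatou's lemma, $\sigma$ has total mass at most $1$.

The Gaussian area of an affine plane is at most $1$, and \eqref{growth} controls the tails. Hence $\lim_j\int_{L_{t_j}}\rho\leq1$. But $\int_{L_t}\rho$ is non-increasing and tends to $1$ as $t\to0$, so it is constant. The equality case of the monotonicity formula gives $H=(x-x_0)^\perp/2t$ on $L_t$ for all $t<0$.

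This holds for every $x_0\in L_0$. Subtracting two such identities, we see that every chord of $L_0$ is tangent to $L_t$ at every point. The chords span at least $n$ dimensions, so the tangent plane of $L_t$ is constant. \qed

\section{Proofs of the Main Results}\label{sec_proof}

\subsection{Preserving the Almost Isoclinic Condition}\label{sec_pres}

Let $L$ be as in Theorem \ref{main1} or \ref{main2}, so that its tangent planes lie in $\cA_\delta$ for some $\delta>0$. On compact subintervals of $[0,T)$, the tangent planes move with bounded speed. As long as they lie in $\cA_{\delta/2}$, Proposition \ref{prop_Phi} and the maximum principle keep them in $\cA_\delta$, which is in the interior of $\cA_{\delta/2}$. They therefore lie in $\cA_\delta$ for all $t<T$.

Suppose in addition that $c=0$, and that $L$ is graphical with $1+\lambda_i\lambda_j>0$ and $\Psi$ bounded. While the flow is graphical, $1+\lambda_i\lambda_j$ cannot vanish, because $\cos\theta_{ij}\neq0$. So \eqref{heatPsi} applies, and the same reasoning shows that $\sup\Psi$ does not increase. Thus the flow stays graphical with $1+\lambda_i\lambda_j>0$.

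\subsection{The Curvature Estimate and Long-time Existence}

\begin{prop}\label{prop_curv}
Suppose that the tangent planes of a flow lie in $\cK$ for $t\in[0,T']$, where $T'<T$, and where $\cK=\cA_\delta$ if $c=1$. Then $|A|^2\leq C(\cK)\,(c+1/t)$ on $(0,T']$.
\end{prop}

\begin{proof}
When $c=0$ we lift the flow to $\C^n$. Put $\tau(t)=t/(1+ct)$. If the statement fails, there are flows for which the finite numbers $S_j=\sup\tau|A|^2$ tend to infinity. Choose points $(x_j,t_j)$ where $a_j=|A|(x_j,t_j)$ satisfies $\tau(t_j)a_j^2\geq S_j/2$. Then $a_j^2t_j\to\infty$, and $|A|\leq2a_j$ for $t\in[t_j/2,t_j]$. If $c=1$, then also $a_j\to\infty$.

Dilate parabolically by $a_j$ about $(x_j,t_j)$. The ambient spaces, with their parallel lines $\C Q$, converge to $\C^n$ with its standard form. A subsequence of the pointed flows converges to a complete ancient Lagrangian flow with tangent planes in $\cK$. It has $|A|\leq2$ everywhere and $|A|=1$ at the base point. This contradicts Theorem \ref{liouville}.
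\end{proof}

Together with Section \ref{sec_pres}, this shows that $T=\infty$ in Theorems \ref{main1} and \ref{main2}. In view of Proposition \ref{prop_chord}, Theorem \ref{main2} is proved.

\begin{rmk}\label{planar}
In Theorem \ref{main2}, suppose that $\dist(x,P)=o(|x|)$ on $L$ for some $n$-plane $P$ through the origin. This holds in the asymptotically conical setting of \cite{LW26b}: the cone there is a union of planes, as noted in that paper, and $L\cong\R^n$ has one end. For each $\eps>0$, the function $\dist(x,P)^2-\eps(|x|^2+2nt)$ is a subsolution of the heat equation and tends to $-\infty$ at spatial infinity. So it is bounded above for all time. The submanifolds $t^{-1/2}L_t$, $t\geq1$, have uniformly bounded geometry and satisfy \eqref{chord}. They meet a fixed ball, since $|H|\leq C/\sqrt t$. Hence they converge smoothly on compact sets to $P$.
\end{rmk}

\subsection{Convergence}

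Here $L$ is compact. For $t\geq1$, all derivatives of $A$ are uniformly bounded. In particular, intrinsic balls of radius $r\leq1$ have volume at least $r^n/C$.

\subsubsection{The Flat Case}\label{sec_flat}
We use only the bound $|A|^2\leq C/t$. The flow stays in a compact subset of $M$. Indeed, if $M$ is not compact, the squared distance to a soul of the flat manifold $M$ is smooth, proper and convex, and its maximum on $L_t$ does not increase. The volume of $L_t$ does not increase either, so its diameter is bounded. Thus, along some sequence $t_j\to\infty$ and after reparametrization, $L_{t_j}$ converges smoothly to a totally geodesic Lagrangian immersion of $L$. By Simon's theorem \cite{Si83}, a compact mean curvature flow in an analytic manifold which subconverges smoothly to a minimal immersion converges to it.

\subsubsection{The Quadric}
By \eqref{heatPhi}, $\max_{L_t}\Phi\leq Ce^{-8\delta^2t}$ and $\frac{d}{dt}\int_{L_t}\Phi\leq-\frac23\int_{L_t}|A|^2$. Hence
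\[
\int_t^\infty\!\!\int_{L_s}|A|^2\,ds\leq Ce^{-8\delta^2t}.
\]
If $|A|(x,t)=b$ with $t\geq1$, then $|A|\geq b/2$ on a ball of radius $b/C$ for a time $b/C$. So $b^{n+3}\leq Ce^{-8\delta^2t}$. By interpolation, all derivatives of $A$ decay exponentially as well. It follows that $F(\cdot,t)$ converges exponentially in $C^\infty$ to a totally geodesic Lagrangian immersion $F_\infty$ with $\Phi=0$.

At a point $[w]$ of the limit, all the angles are equal. After a change of the phase of $w$, the tangent plane is $\{w,\bar w\}^\perp\cap\R^{n+2}$. If $\sqrt2\,w=x+\ii\nu$, this is also the tangent plane of $S_\nu$. Both submanifolds are totally geodesic, so $F_\infty$ is a covering of $S_\nu\cong S^n$. As $n\geq2$, it is a diffeomorphism. Theorem \ref{main1} is proved.

\subsection{Proof of Theorem \ref{main3}}

We first reduce to bounded slope. Take $\theta_i=\arctan\lambda_i$ and $\alpha=\frac12(\frac\pi2-\arctan K)$. Replacing $\pi_1(TM)$ by $e^{\ii\alpha}\pi_1(TM)$ subtracts $\alpha$ from every angle, and the new slopes satisfy $|\lambda_i|\leq\cot\alpha$. The second condition in \eqref{beyond} says $\cos\theta_{ij}\geq-\eta$, and is unchanged. If $\lambda_i\leq K$ from the start, we do not rotate. After renaming $K$ and $\eta$, it suffices to treat the case
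\[
|\lambda_i|\leq K,\qquad\lambda_i\lambda_j\geq-1-\eta,\qquad0<\eta\leq1/8,
\]
and to show that the flow then stays graphical.

The universal cover of $L$ is the graph in $\C^n$ of $Du_0$, for an entire function $u_0$ whose derivatives of order at least two are bounded. While the flow is graphical, it is given by a solution of
\begin{equation}\label{potential}
\partial_tu=\sum_i\arctan\lambda_i(D^2u).
\end{equation}
We do not show that the hypothesis is preserved. Instead we compare $u$ with the solution $\tilde u$ whose initial value is $\tilde u_0=u_0/(1+\eta)$. Put $D_0=1+\frac n2\log(1+K^2)$. The constants below depend only on $n$ and $K$.

The eigenvalues of $D^2\tilde u_0$ satisfy $|\tilde\lambda_i|\leq K$ and $\tilde\lambda_i\tilde\lambda_j\geq-1/(1+\eta)$. By Theorem \ref{main2} and Section \ref{sec_pres}, $\tilde u$ exists for all time, with $\tilde\lambda_i\tilde\lambda_j>-1$ and $\Psi\leq D_0-1$.

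Let $T_0\in(0,T]$ be the supremum of the times up to which the tangent planes of the flow of $u_0$ lie in $\cG_{D_0}$. By \eqref{heatPsi}, $\Psi\leq D_0-1$ on $[0,T_0)$. Apply Proposition \ref{prop_curv} to both flows with $\cK=\cG_{D_0}$, a set which does not depend on $\eta$. This gives
\begin{equation}\label{third}
|D^3u|+|D^3\tilde u|\leq C/\sqrt t\qquad\text{for }0<t<T_0 .
\end{equation}

Fix $x_0\in\R^n$. Let $w=u-\tilde u-\ell$, where $\ell$ is the first order Taylor polynomial of $u_0-\tilde u_0$ at $x_0$. Then $|w(x,0)|\leq\frac12\eta K|x-x_0|^2$. By \eqref{potential}, $|\partial_tw|\leq n\pi$, and $\partial_tw=\sum a^{ij}w_{ij}$ for a matrix $0<(a^{ij})\leq I$. The function $b=\eta K(|x-x_0|^2+2nt)$ is a supersolution of this linear equation, and $b-|w|\to\infty$ as $|x|\to\infty$, uniformly on bounded time intervals. The maximum principle gives $|w|\leq b$. In particular, $|w|\leq C\eta t$ when $|x-x_0|\leq\sqrt t$.

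Now take second differences of $w(\cdot,t)$ at $x_0$ with step $h=\eta^{1/3}\sqrt t$. By \eqref{third} and Taylor's formula,
\[
|D^2u-D^2\tilde u|(x_0,t)\leq C\eta t\,h^{-2}+Ch\,t^{-1/2}\leq C\eta^{1/3}.
\]
This bound is independent of $x_0$ and $t$. Both Hessians are bounded in terms of $D_0$, so
\[
\lambda_i\lambda_j\geq-1-C\eta^{1/3}\geq-9/8\qquad\text{on }[0,T_0),
\]
provided that $\eta=\eta(n,K)$ is small.

The tangent planes thus stay in a compact subset of the interior of $\cG_{D_0}$. If $T_0$ were finite, \eqref{third} would let the flow continue past $T_0$ with tangent planes in $\cG_{D_0}$. Hence $T_0=\infty$ and $|A|^2\leq C/t$. For compact $L$, convergence follows from Section \ref{sec_flat}. \qed

\subsection{Proof of Theorem \ref{main4}}

We follow the areas of sectors under an equivariant flow, a method used by Neves \cite{N07}. Here two adjacent sectors are compared with each other.

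\subsubsection{The Initial Curve}
Use polar coordinates $re^{\ii\varphi}$ on $\C$, and put $\varphi_m=\pi/4+ma$ for $m=0,1,2,3$. Consider the broken line which leaves the origin along the ray $\varphi=\varphi_3$, then follows the line $r\cos(\varphi-\varphi_1)=1$ to the ray $\varphi=\varphi_0$, and then follows this ray to infinity. It is the graph of a piecewise linear function on $[0,\infty)$, with successive slopes $\tan\varphi_3$, $-\tan(\pi/4-a)$ and $1$.

Mollify the two corners with an even kernel of small width, and call the result $v$. Since $(xv'-v)'=xv''$, the function $xv'-v$ decreases from $0$ at the first corner and returns to $0$ at the second. So $v/x$ is non-increasing, with values in $[1,\tan\varphi_3]$.

Let $u_0(x)=\int_0^{|x|}v$. The eigenvalues of $D^2u_0$ are $v'$, once, and $v/|x|$, with multiplicity $n-1$. They satisfy the inequalities of the theorem. Suppose that the flow of the graph of $Du_0$ has $T=\infty$.

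\subsubsection{The Curve Stays Star-Shaped}
By uniqueness the flow is $O(n)$-equivariant. So $F(sx,t)=\gamma(s,t)x$ for $x\in S^{n-1}$, where $\gamma=re^{\ii\varphi}$ is smooth and odd in $s$. Since $F$ is an immersion, $r>0$ for $s>0$. The functions $\varphi=\arg(\gamma/s)$ and $\psi=\varphi-\arg\partial_s\gamma$ are smooth on $L$, and $\psi=0$ at $s=0$. Initially $0\leq\psi\leq\pi/2+2a$.

The Lagrangian angle is $\theta=n\varphi-\psi$. It satisfies $H=J\nabla\theta$ and $\heat\theta=0$. With a prime for the arc length derivative,
\begin{equation}\label{polar}
r'=\cos\psi,\qquad r\varphi'=-\sin\psi,\qquad\partial_tr=\theta'\sin\psi,\qquad r\,\partial_t\varphi=\theta'\cos\psi .
\end{equation}
Using $\Delta\varphi=\varphi''+(n-1)r'\varphi'/r$, we find $\heat\varphi=-r^{-2}\sin2\psi$. Hence
\[
\heat\psi=-nr^{-2}\sin2\psi\qquad\text{for }s>0 .
\]

On a compact time interval, choose $s_0>0$ with $|\psi|<\pi/4$ for $s\leq s_0$. The speed of the flow is bounded, so $r$ is bounded below and $\psi$ is bounded for $s\geq s_0$. The equation has the form $\heat\psi=q\psi$, where $q$ is negative for $s\leq s_0$ and bounded for $s\geq s_0$. On $s\geq s_0$, the function $\pi-\psi$ solves an equation of the same form with a bounded coefficient. The weak and strong maximum principles give
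\[
0<\psi<\pi\qquad\text{for }s>0,\ t>0 .
\]
So for $t>0$ the angle $\varphi$ decreases strictly along the curve, from $\varphi_*(t)=\varphi(0,t)$ to its limit $\pi/4$ at infinity.

\subsubsection{Two Sectors}
For $\phi>\pi/4$, let
\[
S(\phi,t)=-\frac12\int_{\{s>0:\ \varphi(s,t)>\phi\}}r^2\,\partial_s\varphi\,ds
\]
be the area swept out by the part of $\gamma$ on which $\varphi>\phi$. It is continuous in $t\geq0$ by dominated convergence, and it vanishes when $\varphi_*(t)\leq\phi$. By \eqref{polar}, $\partial_t(r^2\partial_s\varphi)-\partial_s(r^2\partial_t\varphi)=-2\partial_s\theta$. On the open set of times $t>0$ with $\varphi_*(t)>\phi$, it follows that
\[
\partial_tS(\phi,t)=\theta|_{\varphi=\phi}-\theta|_{s=0}=-\psi|_{\varphi=\phi}-n(\varphi_*(t)-\phi).
\]
Thus $S(\phi,\cdot)$ is locally Lipschitz, and for almost every $t$,
\begin{equation}\label{area}
-\pi\leq\partial_tS(\phi,t)+n(\varphi_*(t)-\phi)_+\leq0 .
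\end{equation}

Put $m_1=S(\varphi_1,\cdot)-S(\varphi_2,\cdot)$ and $m_2=S(\varphi_2,\cdot)-S(\varphi_3,\cdot)$. Both are nonnegative. By \eqref{area}, $m_2'\geq-(na+\pi)$, so $m_2>0$ before the time $T_2=m_2(0)/(na+\pi)$. Until then $\varphi_*>\varphi_2$, and \eqref{area} gives $m_1'\leq-(na-\pi)$. Since $m_1(T_2)\geq0$, we conclude that
\begin{equation}\label{ratio}
\frac{m_2(0)}{m_1(0)}\leq\frac{1+\pi/(na)}{1-\pi/(na)} .
\end{equation}

On the broken line, $r=\sec(\varphi-\varphi_1)$ in both sectors. As the width of the mollifier tends to zero, the left side of \eqref{ratio} therefore tends to
\[
\frac{\tan2a-\tan a}{\tan a}=\frac{1+\tan^2a}{1-\tan^2a}.
\]
But $\tan^2a>a^2\geq\pi/(na)$, so \eqref{ratio} fails when the width is small. For such a choice of $v$ we must have $T<\infty$, and $\sup|A|$ blows up as $t\to T$. \qed

\end{document}
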